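\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Time-frequency shifts and supports of finite measure]{Linear independence of time-frequency shifts of functions with support of finite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
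\maketitle

\begin{abstract}
The time-frequency shifts of a compactly supported function are linearly independent. We ask whether this remains true when the support merely has finite measure.

We prove that it does for every configuration of four points in every dimension, and for almost every configuration of $2d+3$ points in dimension $d$. The function need not be integrable. Arbitrarily large configurations are covered under a moment condition on the support. Without such a condition, the general case remains open. The proofs rest on unique continuation estimates for a magnetic difference equation on a lattice simplex.

\smallskip
\noindent\textbf{Keywords.} HRT conjecture, time-frequency shifts, support of finite measure, discrete unique continuation, maximal ergodic theorem
\end{abstract}

\section{Introduction}

For $\lambda=(x,\omega)\in\R^{2d}$, the time-frequency shift of a function $g$ on $\R^d$ is
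\[
\pi(\lambda)g(t)=e^{2\pi i\omega\cdot t}g(t-x).
\]
Heil, Ramanathan and Topiwala \cite{HRT} conjectured that finitely many distinct time-frequency shifts of a non-zero $g\in L^2(\R)$ are linearly independent. Some of the positive results restrict the points. These cover three points \cite{HRT}, subsets of a lattice \cite{Linnell}, and several families of four points on two parallel lines \cite{Demeter,DZ,Liu}. Others restrict the function, for instance to compact support \cite{HRT} or to very fast decay \cite{BS1,BS2}. We refer to \cite{Heil} for a survey.

Recent preprints show that some restriction is needed. A dependence among twelve shifts of a Schwartz function is constructed in \cite{FPVV}, and an example with four shifts is announced in \cite{Oussa}. It is therefore of interest to know which properties of $g$ exclude a dependence.

The oldest such property is compactness of the support. For the Fourier transform, Benedicks \cite{Benedicks} and Amrein and Berthier \cite{AB} showed that the classical statement about compact supports survives for supports of finite measure. This suggests the following question.
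\begin{center}
\emph{If $g\neq0$ vanishes outside a set of finite measure,\\ are its time-frequency shifts linearly independent?}
\end{center}
Throughout, the support of $g$ is the set $S=\{t:g(t)\neq0\}$, and no closure is taken.

\medskip
\textbf{Examples.}
(i) If $S$ is bounded, then a linear relation can be evaluated near the edge of $S$, where a single translate of $g$ is non-zero. This is the argument of \cite{HRT}.

(ii) If $S$ is a dense open set of finite measure, then there is no edge. Moreover, $g$ may be unbounded on every ball, so decay conditions do not apply either.

(iii) A relation among time-frequency shifts is a difference equation
\begin{equation}\label{eq:diff}
\sum_{a\in A}p_a(t)\,g(t+a)=0,\qquad A\subset\R^d\text{ finite},
\end{equation}
whose coefficients are trigonometric polynomials. For general measurable coefficients, even of modulus one, such an equation can have a solution $g=\one_S$ with $0<|S|<\infty$; see Section~\ref{sec:examples}. A positive answer must therefore use the form of the coefficients.

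\medskip
Our main result answers the question for four points, and generically for $2d+3$ points.

\begin{theorem}\label{thm:intro}
Let $g:\R^d\to\C$ be measurable with $0<|S|<\infty$.
\begin{enumerate}[(i)]
\item Any four distinct time-frequency shifts of $g$ are linearly independent. The same holds for $d+3$ shifts whose translation parameters affinely span $\R^d$.
\item For almost every $(\lambda_1,\dots,\lambda_{2d+3})\in(\R^{2d})^{2d+3}$, the functions $\pi(\lambda_j)g$ are linearly independent. The exceptional null set does not depend on $g$.
\end{enumerate}
\end{theorem}

For comparison, Linnell's theorem gives independence for a generic configuration of at most $2d+1$ points. The full statement, Theorem~\ref{thm:main}, treats $N$ points under the assumption that $\int_S|t|^\alpha\,dt<\infty$ for a suitable $\alpha$. In particular, if all these moments are finite, then all time-frequency shifts of $g$ are independent. We do not settle the question for arbitrary $N$ under the sole assumption $|S|<\infty$.

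The proof has two ingredients.

(i) The values of $g$ at the points $t-\sum_j\alpha_jx_j$, with $\alpha$ in a lattice simplex, solve a difference equation that does not depend on $t$. We show that a non-zero solution of this equation must be dense on a part of the simplex. On triangular faces we adapt the observation of Buhovsky, Logunov, Malinnikova and Sodin \cite{BLMS} that a solution is polynomial along the lines next to a region where it vanishes; see also \cite{LZ}. For generic configurations we reduce to constant coefficients. There we use the factorial normalization and the tensorized Pascal uncertainty principle from Li's work on discrete unique continuation \cite{Li}. We prove the versions that we need.

(ii) The maximal ergodic theorem converts these density statements into a lower bound for the measure of $S$ outside a large ball. It avoids logarithmic losses, which matters because both parts of Theorem~\ref{thm:intro} are endpoint cases.

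Section~\ref{sec:prelim} fixes the notation and derives the equation on the simplex. In Section~\ref{sec:chains} we collect what can be said for arbitrary coefficients. Section~\ref{sec:ucp} contains the unique continuation estimates, and Section~\ref{sec:main} the main theorem. We close with examples in Section~\ref{sec:examples}.

\section{Time-frequency shifts and difference equations}\label{sec:prelim}

\subsection{Configurations}
A \emph{configuration} is a tuple $\Lambda=(\lambda_1,\dots,\lambda_N)$ of distinct points $\lambda_j=(x_j,\omega_j)\in\R^{2d}$. We attach to it the following data:
\begin{itemize}
\item the dimension $k$ of the real span of the vectors $x_j-x_1$;
\item the rank $r$ of the group generated by these vectors;
\item the phases $q_{lj}=e^{2\pi i(\omega_l\cdot x_j-\omega_j\cdot x_l)}$ for $1\le l<j\le N$.
\end{itemize}
We say that $\Lambda$ is in \emph{general position} if any $d+1$ or fewer of the $x_j$ are affinely independent.

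\begin{definition}
A configuration is \emph{tame} if every polynomial with rational coefficients that vanishes at $(q_{lj})_{l<j}$ also vanishes at $(1,\dots,1)$.
\end{definition}

Tameness passes to subconfigurations. It is invariant under symplectic matrices, since these preserve the $q_{lj}$.

\begin{lemma}\label{lem:generic}
Almost every $\Lambda\in(\R^{2d})^N$ is tame and in general position.
\end{lemma}

\begin{proof}
General position fails only on a proper algebraic subset. For tameness it suffices to show that the $q_{lj}$ are algebraically independent for almost every $\Lambda$.

The quadratic forms $\omega_l\cdot x_j-\omega_j\cdot x_l$, $l<j$, in the variable $\Lambda$ are linearly independent. Hence, for a polynomial $P\neq0$, the function $\Phi(\Lambda)=P((q_{lj}))$ is a non-trivial linear combination of functions $e^{2\pi i\psi(\Lambda)}$ with distinct quadratic forms $\psi$. Choose $\Lambda_0$ at which these forms take distinct values. Then $s\mapsto\Phi(\sqrt s\,\Lambda_0)$ is a non-trivial exponential sum. Thus the real-analytic function $\Phi$ is not identically zero, and its zero set is null. There are only countably many $P$ with rational coefficients.
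\end{proof}

\textbf{Notation.} We write $\N=\{0,1,2,\dots\}$, and $|\alpha|=\sum_j\alpha_j$ for $\alpha\in\N^N$. The standard basis vectors are $e_1,\dots,e_N$. We put $a_j=-x_j$ and $\alpha\cdot a=\sum_j\alpha_ja_j$, and set
\[
\Delta_n=\{\alpha\in\N^N:|\alpha|=n\},\qquad
\Gamma_n=\Big\{\sum_{j=2}^Nm_j(a_j-a_1):m_j\in\Z,\ |m_j|\le n\Big\}.
\]
The tail of the support is $S_R=\{t\in S:|t|>R\}$. Positive constants $c,C$ may depend on $g$ and $\Lambda$, but not on $n$.

\subsection{The equation on a simplex}
Suppose that $g$ is not zero almost everywhere and that
\begin{equation}\label{eq:rel}
\sum_{j=1}^Nc_je^{2\pi i\omega_j\cdot t}g(t+a_j)=0\quad\text{a.e.},\qquad c_1\cdots c_N\neq0 .
\end{equation}
Collecting the terms with equal $a_j$ gives \eqref{eq:diff} with $A=\{a_1,\dots,a_N\}$. Since the $\lambda_j$ are distinct, each $p_a$ is a non-zero trigonometric polynomial, so $p_a\neq0$ almost everywhere.

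Take $g$ Borel. Choose a Borel null set that is invariant under all $a_j$ and contains the zeros of the $p_a$ and the points where \eqref{eq:rel} fails. After setting $g=0$ on this set, we may assume that \eqref{eq:rel} holds everywhere and that $p_a(t)\neq0$ whenever $t+a\in S$.

\begin{lemma}\label{lem:gauge}
Assume \eqref{eq:rel}, and let $t\in\R^d$ and $n\ge1$. There is a function $G:\Delta_n\to\C$ with
\[
\supp G=\{\alpha\in\Delta_n:t+\alpha\cdot a\in S\}
\]
that satisfies
\begin{equation}\label{eq:simplex}
\sum_{j=1}^N\Big(\prod_{l<j}q_{lj}^{\beta_l}\Big)G(\beta+e_j)=0,\qquad\beta\in\Delta_{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $b_j=c_je^{2\pi i\omega_j\cdot t}$ and $u_{jl}=e^{2\pi i\omega_j\cdot a_l}$, so that $q_{lj}=u_{jl}/u_{lj}$. At the point $t+\beta\cdot a$, the relation \eqref{eq:rel} reads
\begin{equation}\label{eq:raw}
\sum_jb_j\Big(\prod_lu_{jl}^{\beta_l}\Big)g\big(t+(\beta+e_j)\cdot a\big)=0 .
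\end{equation}
Define $G(\alpha)=\phi(\alpha)g(t+\alpha\cdot a)$ with the non-zero factor
\[
\phi(\alpha)=\prod_jb_j^{\alpha_j}u_{jj}^{\binom{\alpha_j}{2}}\prod_{l<j}u_{lj}^{\alpha_l\alpha_j}.
\]
Then
\[
\frac{\phi(\beta+e_j)}{\phi(\beta)}=b_j\prod_{l\ge j}u_{jl}^{\beta_l}\prod_{l<j}u_{lj}^{\beta_l},
\]
and multiplying \eqref{eq:raw} by $\phi(\beta)$ yields \eqref{eq:simplex}.
\end{proof}

\subsection{A maximal inequality}
For a Borel set $E\subset\R^d$, $v\in\R^d$ and $0<\theta\le1$, let $M_v^\theta E$ be the set of all $t$ for which there is an $L\in\N$ with
\[
\#\{s\in\{0,\dots,L\}:t+sv\in E\}\ge\theta(L+1).
\]
The maximal ergodic theorem \cite[Ch.~1]{Krengel} holds for measure-preserving maps of $\sigma$-finite spaces. Applied to the translation by $v$, it gives
\begin{equation}\label{eq:max}
|M_v^\theta E|\le\theta^{-1}|E|.
\end{equation}

\section{Chains in the support}\label{sec:chains}

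In this section we assume \eqref{eq:rel}, but we only use that the $p_a$ do not vanish. The first lemma is the edge argument of \cite{HRT} in a pointwise form.

\begin{lemma}\label{lem:succ}
We have $k\ge1$. There are a unit vector $e$ and a $\delta>0$ such that every $t\in S$ has a \emph{successor} $t'\in S$ with
\[
t'-t\in A-A\subset\Gamma_1,\qquad e\cdot(t'-t)\ge\delta .
\]
\end{lemma}

\begin{proof}
Choose $e$ so that $a\mapsto e\cdot a$ is injective on $A$, and let $a_*\in A$ be the minimizer. For $t\in S$, evaluate \eqref{eq:diff} at $t-a_*$. The term with index $a_*$ is non-zero, so there is another non-zero term, with index $a\neq a_*$. In particular $k\ge1$. Take $t'=t+a-a_*$.
\end{proof}

\begin{lemma}\label{lem:lower}
For every $K\ge1$ there is a $c>0$ such that
\[
|S_{Kn}+\Gamma_n|\ge c\,n^k,\qquad n\ge1 .
\]
\end{lemma}

\begin{proof}
Among the $a_j-a_1$, choose $k$ linearly independent vectors. Let $S'\subset S$ have positive measure and so small a diameter that its translates by the integer combinations of these vectors are disjoint. Then $|S'+\Gamma_n|\ge n^k|S'|$.

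Fix an integer $L$ with $L\delta>K+\sup_{t\in S'}|t|$. Starting from $t\in S'$ and passing $Ln$ times to a successor, we reach a point of $S_{Kn}$. Hence $S'\subset S_{Kn}+\Gamma_{Ln}$, and
\[
S'+\Gamma_n\subset S_{Kn}+\Gamma_{(L+1)n}.
\]
Since $\Gamma_{(L+1)n}$ is covered by $(L+1)^{N-1}$ translates of $\Gamma_n$, the claim follows with $c=(L+1)^{1-N}|S'|$.
\end{proof}

To obtain a lower bound for $|S_n|$, it remains to bound the same quantity from above in terms of $|S_n|$. Chains alone give the following.

\begin{proposition}\label{prop:rank}
We have $|S_n|\ge c\,n^{k+1-r}$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Let $K=1+\operatorname{diam}A$. A point of $S_{Kn}$ and its next $n-1$ successors are $n$ distinct points of $S_n$. Therefore, for $t\in S_{Kn}+\Gamma_n$, the set $t+\Gamma_{2n}$ contains at least $n$ points of $S_n$. Integration over $t$ gives
\[
n\,|S_{Kn}+\Gamma_n|\le\#\Gamma_{2n}\,|S_n|\le Cn^r|S_n|,
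\]
and Lemma~\ref{lem:lower} finishes the proof.
\end{proof}

For four generic points and $d=1$ we have $r=3$, and Proposition~\ref{prop:rank} gives only $|S_n|\ge c/n$. This is compatible with $|S|<\infty$. The next section gains the missing power of $n$.

\section{Unique continuation on a simplex}\label{sec:ucp}

For a Borel set $E\subset\R^d$, let $\B_n(E)$ be the set of all $t\in\R^d$ for which \eqref{eq:simplex} has a solution $G\neq0$ with
\[
t+\alpha\cdot a\in E\qquad\text{for all }\alpha\in\supp G .
\]
This is a Borel set, because there are only finitely many possible supports. We estimate its measure in two ways.

\subsection{Arbitrary phases}
Let $N\ge3$ and $\zeta=q_{13}/(q_{12}q_{23})$. Let $\nu$ be the order of $\zeta$ if $\zeta$ is a root of unity, and let $\nu=1$ otherwise. We first solve the equation on a triangle.

\begin{lemma}\label{lem:triangle}
Let $G\neq0$ be a function on $\{\alpha\in\N^3:|\alpha|=m\}$ such that
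\[
G(\beta+e_1)+q_{12}^{\beta_1}G(\beta+e_2)+q_{13}^{\beta_1}q_{23}^{\beta_2}G(\beta+e_3)=0,\qquad|\beta|=m-1 .
\]
Consider the rows $G_\ell(s)=G(s,\ell-s,m-\ell)$, $0\le s\le\ell\le m$, and let $h$ be the smallest index with $G_h\neq0$. Then
\[
\#\supp G_\ell\ge\frac{h+1}{2\nu},\qquad h\le\ell\le m .
\]
\end{lemma}

\begin{proof}
Put $H_\ell(s)=(-1)^sq_{12}^{-\binom s2}G_\ell(s)$. For $\beta=(s,\ell-1-s,m-\ell)$ the equation becomes
\begin{equation}\label{eq:rows}
H_\ell(s+1)-H_\ell(s)=q_{23}^{\ell-1}\zeta^sH_{\ell-1}(s),\qquad0\le s<\ell .
\end{equation}
Thus $H_h$ is a non-zero constant, and by induction none of the later rows vanishes identically.

Extend $H_h$ to a constant on $\Z$, and extend the later rows to $\Z$ by \eqref{eq:rows}. Let $\tau$ be the shift $\tau H(s)=H(s+1)$. Multiplication by $\zeta^s$ maps the kernel of $\prod_{i=0}^{j-1}(\tau-\zeta^i)$ into the kernel of $\prod_{i=1}^{j}(\tau-\zeta^i)$. By induction,
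\[
\prod_{i=0}^j(\tau-\zeta^i)\,H_{h+j}=0,\qquad0\le j\le m-h .
\]

If $\zeta$ is not a root of unity, then $H_{h+j}(s)$ is a non-zero polynomial of degree at most $j$ in $\zeta^s$. It has at most $j$ zeros among the $h+j+1$ points of the row, which leaves at least $h+1$ non-zero entries.

If $\zeta$ has order $\nu$, then $H_{h+j}$ is annihilated by $(\tau^\nu-1)^{\lfloor j/\nu\rfloor+1}$. On each residue class modulo $\nu$ it is therefore a polynomial of degree at most $\lfloor j/\nu\rfloor$. Choose a class containing a non-zero entry of the row. This class has at least $\lfloor(h+j+1)/\nu\rfloor$ points in the row. The number of non-zero entries is thus at least
\[
\max\big(1,\lfloor(h+1)/\nu\rfloor\big)\ge\frac{h+1}{2\nu}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:all}
For every configuration with $N\ge3$,
\[
|\B_n(E)|\le12\nu\,(n+1)^{N-3}|E| .
\]
\end{proposition}

\begin{proof}
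Let $t\in\B_n(E)$, with associated solution $G$. Among the points of $\supp G$, choose one for which $\alpha'=(\alpha_4,\dots,\alpha_N)$ has maximal $|\alpha'|$, and put $m=n-|\alpha'|$. For $\beta=(\beta_1,\beta_2,\beta_3,\alpha')$, the terms of \eqref{eq:simplex} with $j\ge4$ vanish. Hence Lemma~\ref{lem:triangle} applies to $G(\cdot,\alpha')$.

The entry $s$ of row $\ell$ corresponds to the point
\[
t_0+\ell(a_2-a_3)+s(a_1-a_2),\qquad\text{where }t_0=t+ma_3+\sum_{j\ge4}\alpha_ja_j .
\]
For $h\le\ell\le\min(2h,m)$, row $\ell$ has $\ell+1\le2(h+1)$ entries, and a proportion of at least $1/(4\nu)$ of them is non-zero. For these $\ell$ we obtain
\[
t_0+\ell(a_2-a_3)\in E':=M^{1/(4\nu)}_{a_1-a_2}E .
\]
If $2h\le m$, this holds for $h+1$ of the values $\ell=0,\dots,2h$, so $t_0\in M^{1/2}_{a_2-a_3}E'$. If $2h>m$, it holds for $\ell=m$, so $t_0\in E'-m(a_2-a_3)$.

By \eqref{eq:max}, these two sets have measure at most $8\nu|E|$ and $4\nu|E|$. The number $m$ and the vector $t_0-t$ depend only on $\alpha'$, for which there are at most $(n+1)^{N-3}$ choices.
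\end{proof}

\subsection{Tame configurations}
For tame configurations we can replace the phases by $1$ and work with polynomials. The starting point is a classical fact from two-point interpolation \cite{Polya}.

\begin{lemma}\label{lem:polya}
If $u\in\C[y]$ has degree $L\ge0$, then $u(y)$ and $u(y+1)$ together have at least $L+2$ non-zero coefficients.
\end{lemma}

\begin{proof}
After making $u$ monic and taking real parts of the coefficients, we may assume that $u$ is real. Let $z_j$ be the number of distinct zeros of $u^{(j)}$ in $[0,1]$, and let $\varepsilon_j$ be the number of those that lie in $\{0,1\}$. Then $z_0\ge\varepsilon_0$ and $z_L=0$. Rolle's theorem gives $z_{j+1}\ge z_j-1+\varepsilon_{j+1}$ for $j<L$. Hence $\sum_{j=0}^L\varepsilon_j\le L$. This sum counts the vanishing coefficients among the $2L+2$ coefficients in question.
\end{proof}

The following notion of largeness is adapted to iterating \eqref{eq:max}.

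\begin{definition}
Let $0<\theta\le1$. A subset of the one-point set $\N^0$ is \emph{$\theta$-heavy} if it is non-empty. For $m\ge1$, a set $X\subset\N^m$ is \emph{$\theta$-heavy} if, for some $L\in\N$, at least $\theta(L+1)$ of the sections
\[
X_s=\{\beta'\in\N^{m-1}:(s,\beta')\in X\},\qquad0\le s\le L,
\]
are $\theta$-heavy.
\end{definition}

Heaviness is preserved if $X$ is enlarged or $\theta$ is decreased. We need two further properties, both proved by induction on $m$.

\begin{enumerate}[(H1)]
\item If $X$ is $\theta$-heavy, then so is its projection $\operatorname{pr}_IX$ onto any set $I$ of coordinates. Indeed, if $1\in I$, the sections of the projection are the projections of the sections. If $1\notin I$, the projection contains the projection of a heavy section.
\item If $X$ is $\theta$-heavy and $t+\sum_j\beta_jv_j\in E$ for all $\beta\in X$, then $t\in M^\theta_{v_1}\cdots M^\theta_{v_m}E$. By \eqref{eq:max}, this set has measure at most $\theta^{-m}|E|$.
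\end{enumerate}

For a polynomial $U$, let $\supp U$ be the set of exponents of its non-zero terms. For $I\subset\{1,\dots,m\}$, let $\one_I\in\{0,1\}^m$ be the indicator vector, and let $\one=(1,\dots,1)$.

\begin{lemma}\label{lem:pascal}
Let $U\in\C[y_1,\dots,y_m]$ be non-zero, and let $V(y)=U(y+\one)$. There is a set $I\subset\{1,\dots,m\}$ such that both $\operatorname{pr}_{I^c}\supp U$ and $\operatorname{pr}_I\supp V$ are $2^{-m}$-heavy.
\end{lemma}

\begin{proof}
We first show by induction that $\supp U(\cdot+\one_I)$ is $2^{-m}$-heavy for some $I$. This is trivial for $m=0$.

For $m\ge1$, let $L$ be the degree of $U$ in $y_1$. Apply Lemma~\ref{lem:polya} to $U(\cdot,y')$ at a point $y'$ where the leading coefficient does not vanish. After replacing $y_1$ by $y_1+1$ if necessary, we can write $U=\sum_{s=0}^Ly_1^sU_s(y')$ with at least $(L+1)/2$ non-zero polynomials $U_s$. For each of them, the induction hypothesis provides a subset of $\{2,\dots,m\}$. One subset occurs for at least $2^{-m}(L+1)$ values of $s$, which completes the induction.

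A translation in some of the variables does not change the projection of the support onto the remaining ones. Therefore the projections of $\supp U(\cdot+\one_I)$ onto $I^c$ and $I$ are $\operatorname{pr}_{I^c}\supp U$ and $\operatorname{pr}_I\supp V$. Now use (H1).
\end{proof}

\begin{proposition}\label{prop:tame}
For every tame configuration with $N\ge2$,
\[
|\B_n(E)|\le C_N\,(n+1)^{\lfloor N/2\rfloor-1}|E| .
\]
\end{proposition}

\begin{proof}
Let $t\in\B_n(E)$ and $W=\{\alpha\in\Delta_n:t+\alpha\cdot a\in E\}$. The columns indexed by $W$ in the matrix of \eqref{eq:simplex} are linearly dependent, so all their minors of order $\#W$ vanish. These minors are integer polynomials in the $q_{lj}$. By tameness, they also vanish when every $q_{lj}$ is replaced by $1$. Hence there is a $G\neq0$, supported in $W$, with
\[
\sum_jG(\beta+e_j)=0,\qquad\beta\in\Delta_{n-1}.
\]
The homogeneous polynomial $Q(z)=\sum_{\alpha\in\Delta_n}G(\alpha)z^\alpha/\alpha!$ then satisfies $\sum_j\partial_jQ=0$. In other words, $Q$ is invariant under translations along $(1,\dots,1)$.

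Put $m=N-2$ and, for $y\in\C^m$,
\[
U(y)=Q(y,1,0),\qquad V(y)=Q(y,0,-1)=U(y+\one).
\]
If $U$ were zero, then $Q$ would vanish on $\{z_N=0\}$ by homogeneity, and everywhere by invariance. Thus $U\neq0$. Reading off the coefficients, we obtain
\begin{align*}
t+na_{N-1}+\sum_{j=1}^m\beta_j(a_j-a_{N-1})&\in E\qquad\text{for }\beta\in\supp U,\\
t+na_N+\sum_{j=1}^m\beta_j(a_j-a_N)&\in E\qquad\text{for }\beta\in\supp V .
\end{align*}

Take $I$ from Lemma~\ref{lem:pascal}, and suppose first that $\#I\le m/2$. The set
\[
E_I=E-\Big\{\sum_{j\in I}\beta_j(a_j-a_{N-1}):\beta_j\in\{0,\dots,n\}\Big\}
\]
has measure at most $(n+1)^{\lfloor m/2\rfloor}|E|$. It contains
\[
t+na_{N-1}+\sum_{j\in I^c}\beta_j(a_j-a_{N-1})
\]
for every $\beta$ in the heavy set $\operatorname{pr}_{I^c}\supp U$. By (H2), the point $t$ lies in a set that depends only on $E$, $n$ and $I$, and that has measure at most $2^{m^2}(n+1)^{\lfloor m/2\rfloor}|E|$.

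If $\#I>m/2$, the same argument applies with $V$, $a_N$, $I^c$ in place of $U$, $a_{N-1}$, $I$. Summing over the $2^m$ sets $I$ proves the claim.
\end{proof}

\section{General versions of the independence theorem}\label{sec:main}

We now combine the estimates of the last two sections.

\begin{theorem}\label{thm:tail}
Assume that $g\neq0$ satisfies \eqref{eq:rel}. Then $k\ge1$ and
\[
|S_n|\ge c\,n^{k-\eta},\qquad n\ge1,
\]
for each of the following exponents:
\begin{enumerate}[(i)]
\item $\eta=r-1$;
\item $\eta=N-3$, if $N\ge3$;
\item $\eta=\lfloor N/2\rfloor-1$, if $\Lambda$ is tame.
\end{enumerate}
\end{theorem}

\begin{proof}
The inequality $k\ge1$ is part of Lemma~\ref{lem:succ}, and (i) is Proposition~\ref{prop:rank}. For (ii) and (iii), put
\[
n'=2(N-1)n,\qquad D=\{\alpha\cdot a:\alpha\in\Delta_{n'}\},\qquad\rho=\max_j|a_j|,
\]
and $K=1+4(N-1)\rho$.

If $|m_j|\le n$, then the vector with $\alpha_j=n+m_j$ for $j\ge2$ and $\alpha_1=(N-1)n-\sum_{j\ge2}m_j$ belongs to $\Delta_{n'}$. So $D$ contains a translate of the symmetric set $\Gamma_n$, and Lemma~\ref{lem:lower} gives
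\[
|S_{Kn}-D|\ge|S_{Kn}+\Gamma_n|\ge c\,n^k .
\]

Let $t\in S_{Kn}-D$. Then $t+D$ meets $S_{Kn}$. Since $D$ has diameter at most $2\rho n'=(K-1)n$, all points of $t+D$ have norm greater than $n$. Lemma~\ref{lem:gauge} now shows that $t\in\B_{n'}(S_n)$. By Proposition~\ref{prop:all} in case (ii), and by Proposition~\ref{prop:tame} in case (iii),
\[
c\,n^k\le|\B_{n'}(S_n)|\le C\,n^\eta|S_n| .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $\alpha\ge0$, and let $g:\R^d\to\C$ be measurable with
\[
0<\int_S(1+|t|)^\alpha\,dt<\infty .
\]
Then $\pi(\lambda_1)g,\dots,\pi(\lambda_N)g$ are linearly independent in each of the following cases:
\begin{enumerate}[(a)]
\item $r\le k+1+\alpha$;
\item $N\le k+3+\alpha$;
\item $\Lambda$ is tame and in general position, and $\lfloor N/2\rfloor\le d+1+\alpha$;
\item $\Lambda$ is tame and $N\le5$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that there is a non-trivial relation, and discard the points with coefficient zero. The remaining configuration, with parameters $N'$, $k'$, $r'$, satisfies \eqref{eq:rel}. In particular $k'\ge1$ and $N'\ge2$. The moment condition implies $n^\alpha|S_n|\to0$. To reach a contradiction, it is enough to find an exponent $\eta\le k'+\alpha$ in Theorem~\ref{thm:tail}.

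(a) The number $r-k$ is the dimension of the kernel of the natural map $\Gamma\otimes_\Z\R\to\R^d$, where $\Gamma$ is the group generated by the $x_j-x_1$. It cannot increase when $\Gamma$ is replaced by a subgroup. So $r'-1\le k'+\alpha$.

(b) Removing a point lowers $k$ by at most one. So $N'-3\le k'+\alpha$, and we use Theorem~\ref{thm:tail}(ii) if $N'\ge3$. If $N'=2$, then $r'=1$, and we use Theorem~\ref{thm:tail}(i).

(c) The remaining configuration is tame, and $k'=\min(d,N'-1)$. In both cases $\lfloor N'/2\rfloor-1\le k'+\alpha$.

(d) Here $\lfloor N'/2\rfloor-1\le1\le k'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
We apply Theorem~\ref{thm:main} with $\alpha=0$. If $k=0$, then (a) applies. If $k\ge1$ and $N=4$, or if $k=d$ and $N=d+3$, then (b) applies. This proves (i). Part (ii) follows from (c) and Lemma~\ref{lem:generic}.
\end{proof}

The support may also be measured after a symplectic change of coordinates. For $\A\in\mathrm{Sp}(2d,\R)$, the metaplectic operator $\mu(\A)$ is unitary on $L^2(\R^d)$, and $\mu(\A)\pi(\lambda)$ is a unimodular multiple of $\pi(\A\lambda)\mu(\A)$; see \cite{Folland}. A relation for $g$ on $\Lambda$ therefore yields a relation for $\mu(\A)g$ on $\A\Lambda$. Since tameness is invariant, we obtain the following.

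\begin{corollary}
Let $g\in L^2(\R^d)$ be non-zero, and assume that $\mu(\A)g$ has support of finite measure for some $\A\in\mathrm{Sp}(2d,\R)$. For instance, $\hat g$ may have this property. Then the time-frequency shifts of $g$ are linearly independent on every configuration of four points and on every tame configuration of five points.
\end{corollary}

\section{Examples}\label{sec:examples}

\subsection{Explicit configurations}
Let $d=1$ and $0<|S|<\infty$. If all $x_j$ lie in a coset of a group $u\Z+v\Z$, then Theorem~\ref{thm:main}(a) gives independence for any number of points and arbitrary frequencies. This covers a finite part of $\Z^2$ together with one arbitrary point.

For the configuration
\[
(0,0),\quad(1,0),\quad(\sqrt2,0),\quad(\sqrt3,1),\quad(\sqrt6,\sqrt2)
\]
we have $r=4$, so neither (a) nor (b) applies with $\alpha=0$. All its phases $q_{lj}$ are integer powers of $e^{2\pi i\sqrt2}$, which is transcendental by the Gelfond--Schneider theorem. The configuration is therefore tame, and (d) applies.

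\subsection{General coefficients}
Proposition~\ref{prop:rank} holds for every equation \eqref{eq:diff} whose coefficients are non-zero almost everywhere. In that generality its exponent cannot be improved. In particular, finite measure of the support does not suffice once $r\ge d+2$.

\begin{proposition}
Let $r\ge d+2$, let $v_1,\dots,v_r\in\R^d$ be linearly independent over $\Q$, and let $A=\{\sum_j\varepsilon_jv_j:\varepsilon_j\in\{0,1\}\}$. There are a Borel set $S$ of positive measure and Borel functions $p_a$ of modulus one such that $g=\one_S$ solves \eqref{eq:diff} and
\[
\int_S(1+|t|)^\alpha\,dt<\infty\qquad\text{for all }\alpha<r-d-1 .
\]
\end{proposition}

\begin{proof}
It suffices to construct $S$ with the stated measure and moments such that
\begin{equation}\label{eq:closed}
\text{for every $t\in S$ there is a $j$ with $t+v_j\in S$ and $t-v_j\in S$.}
\end{equation}
Indeed, a translate $t+A$ that meets $S$ then does so in $m\ge2$ points. We let the corresponding $p_a(t)$ run through the $m$-th roots of unity, and we set all other coefficients equal to $1$.

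Let $Q_\ell=\{\sum_jn_jv_j:n_j\in\Z,\ |n_j|\le2^\ell\}$. Call a set \emph{$\ell$-separated} if no two distinct points of it differ by an element of $Q_\ell$. Let $Y_0$ be a ball so small that it is $0$-separated. Given $Y_\ell$, let
\[
V_\ell=Y_\ell+\Big\{\sum_j\pm2^{\ell+1}v_j\Big\},
\]
and let $Y_{\ell+1}$ be a maximal $(\ell+1)$-separated Borel subset of $V_\ell$. To find it, split the bounded set $V_\ell$ into finitely many $(\ell+1)$-separated Borel pieces, and add as much of each piece in turn as possible. By maximality, $V_\ell\subset Y_{\ell+1}+Q_{\ell+1}$.

For $\ell\ge1$ and $y\in Y_\ell$, use the integer coordinates $n_j$ on the box $y+Q_{\ell+1}$. Mark the points of $V_{\ell-1}\cap(y+Q_\ell)$. There are at most $C$ of them, because $Y_{\ell-1}$ is $(\ell-1)$-separated. Let $D_j$ consist of $\pm2^{\ell+1}$ and the $j$-th coordinates of the marked points. Let $Z_{\ell,y}$ be the set of points of the box with $n_j\in D_j$ for all but at most one $j$. This is a grid of lines with at most $C2^\ell$ points. Define
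\[
S=\bigcup_{\ell\ge1}\ \bigcup_{y\in Y_\ell}Z_{\ell,y}.
\]
The set $S$ is Borel and contains $V_0$, so it has positive measure.

Every point of $Z_{\ell,y}$ other than a corner of the box is interior to a line of the grid, and thus satisfies \eqref{eq:closed}. A corner lies in $V_\ell$. It is therefore a marked point of a grid of level $\ell+1$, and marked points are not corners. This proves \eqref{eq:closed}.

Finally, $Y_\ell$ and all grids of level $\ell$ lie in a ball of radius $C2^\ell$. The translates $Y_\ell+\sum_jn_jv_j$ with $0\le n_j\le2^\ell$ are disjoint, so $|Y_\ell|\le C2^{\ell(d-r)}$. The union of the grids of level $\ell$ thus has measure at most $C2^{\ell(d-r+1)}$. Summing over $\ell$ gives the moment bound.
\end{proof}

\begin{remark}
For $d=1$, Theorem~\ref{thm:main} leaves open the configurations of five points that are not tame and have $r\ge3$, as well as general configurations of six or more points. The method of Section~\ref{sec:ucp} meets a natural obstacle there. If all phases equal $1$, then the polynomials $\prod_{j\le N/2}(z_{2j-1}-z_{2j})^{n_j}$ produce solutions of \eqref{eq:simplex} that are supported on affine sublattices of dimension at most $\lfloor N/2\rfloor$. Further progress seems to require a use of the phases that does not pass through this case.
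\end{remark}

\begin{thebibliography}{99}

\bibitem{AB}
W.~O. Amrein and A.~M. Berthier,
On support properties of $L^p$-functions and their Fourier transforms,
\emph{J. Funct. Anal.} 24 (1977), 258--267.

\bibitem{Benedicks}
M. Benedicks,
On Fourier transforms of functions supported on sets of finite Lebesgue measure,
\emph{J. Math. Anal. Appl.} 106 (1985), 180--183.

\bibitem{BS1}
M. Bownik and D. Speegle,
Linear independence of time-frequency translates of functions with faster than exponential decay,
\emph{Bull. Lond. Math. Soc.} 45 (2013), 554--566.

\bibitem{BS2}
M. Bownik and D. Speegle,
Linear independence of time-frequency translates in $\R^d$,
\emph{J. Geom. Anal.} 26 (2016), 1678--1692.

\bibitem{BLMS}
L. Buhovsky, A. Logunov, E. Malinnikova and M. Sodin,
A discrete harmonic function bounded on a large portion of $\Z^2$ is constant,
\emph{Duke Math. J.} 171 (2022), 1349--1378.

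\bibitem{Demeter}
C. Demeter,
Linear independence of time frequency translates for special configurations,
\emph{Math. Res. Lett.} 17 (2010), 761--779.

\bibitem{DZ}
C. Demeter and A. Zaharescu,
Proof of the HRT conjecture for $(2,2)$ configurations,
\emph{J. Math. Anal. Appl.} 388 (2012), 151--159.

\bibitem{FPVV}
M. Faulhuber, P. Petersen, J.~T. van Velthoven and F. Voigtlaender,
Linear dependence of time-frequency shifts of a Schwartz function,
preprint, 2026.

\bibitem{Folland}
G.~B. Folland,
\emph{Harmonic Analysis in Phase Space},
Princeton University Press, 1989.

\bibitem{Heil}
C. Heil,
Linear independence of finite Gabor systems,
in \emph{Harmonic Analysis and Applications}, Birkh\"auser, 2006, 171--206.

\bibitem{HRT}
C. Heil, J. Ramanathan and P. Topiwala,
Linear independence of time-frequency translates,
\emph{Proc. Amer. Math. Soc.} 124 (1996), 2787--2795.

\bibitem{Krengel}
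U. Krengel,
\emph{Ergodic Theorems},
de Gruyter, 1985.

\bibitem{Li}
L. Li,
Discrete unique continuation on simplex,
preprint, 2026.

\bibitem{LZ}
L. Li and L. Zhang,
Anderson--Bernoulli localization on the three-dimensional lattice and discrete unique continuation principle,
\emph{Duke Math. J.} 171 (2022), 327--415.

\bibitem{Linnell}
P.~A. Linnell,
Von Neumann algebras and linear independence of translates,
\emph{Proc. Amer. Math. Soc.} 127 (1999), 3269--3277.

\bibitem{Liu}
W. Liu,
Proof of the HRT conjecture for almost every $(1,3)$ configuration,
\emph{J. Fourier Anal. Appl.} 25 (2019), 1350--1360.

\bibitem{Oussa}
V. Oussa,
An intrinsically subcritical four-point counterexample,
preprint, 2026.

\bibitem{Polya}
G. P\'olya,
Bemerkung zur Interpolation und zur N\"aherungstheorie der Balkenbiegung,
\emph{Z. Angew. Math. Mech.} 11 (1931), 445--449.

\end{thebibliography}

\end{document}
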